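\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\checkX}{\check{\mathbb X}}
\newcommand{\CX}{\C[\widehat{\X}]}
\newcommand{\PP}{\mathcal P}
\newcommand{\rr}{\mathbf r}
\newcommand{\Grec}{G^{\mathrm{rec}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\maxdiag}{MaxDiag}

\begin{document}

\title[Newton-Okounkov bodies and Poisson brackets]
{Newton-Okounkov bodies, Poisson brackets and mirror symmetry for Grassmannians}
\author{Claude}
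\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of a theorem of Rietsch and Williams: for every cluster seed, the Newton-Okounkov body of a boundary divisor in a Grassmannian is the polytope obtained by tropicalising the superpotential of the mirror. Earlier proofs rest on the theta basis or on a categorification. We replace these by a degree bound for polynomials in one variable, which comes from the cluster Poisson bracket. From the theory of cluster algebras we need only Scott's theorem and the Laurent phenomenon, which already enter into the statement. We also recover the Young diagram formula for the lattice points of the bodies attached to plabic graphs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Fix $0<k<n$, put $m=n-k$, and let $\X=Gr_m(\C^n)$. The Pl\"ucker coordinates indexed by cyclic intervals cut out divisors $D_1,\dots,D_n$ in $\X$. Each $\rr=(r_1,\dots,r_n)\in\Z^n$ gives a divisor $D=\sum r_iD_i$, which is ample when $\sum r_i>0$, and a finite-dimensional space of rational functions $L_D=H^0(\X,\mathcal O(D))$.

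The Grassmannian has a system of coordinates $(x_\alpha)_{\alpha\in\PP}$ for each \emph{seed} $G$. These systems arise from Postnikov's network parameters by $\mathcal X$-cluster mutation, and in general there are infinitely many of them. Once $\PP$ is ordered, taking the exponent of the lexicographically lowest term defines a valuation $\val_G:\C(\X)\setminus\{0\}\to\Z^{\PP}$. Writing $\val_G(L)$ for $\val_G(L\setminus\{0\})$, the \emph{Newton-Okounkov body} of $D$ is
\[
\Delta_G(D)=\overline{\operatorname{ConvexHull}\Big(\bigcup_{s\ge1}\tfrac1s\val_G(L_{sD})\Big)}.
\]

\subsection{}
The same seed gives $\mathcal A$-cluster coordinates $(p_\alpha)_{\alpha\in\PP}$ on the dual Grassmannian $\checkX=Gr_k((\C^n)^*)$. The superpotential of Marsh and Rietsch \cite{MR} is a sum $W=qW_m+\sum_{i\ne m}W_i$, where each $W_i$ is a ratio of two Pl\"ucker coordinates of $\checkX$ and is a Laurent polynomial in the $p_\alpha$. For $v\in\R^\PP$ let $\Trop_G(W_i)(v)$ be the minimum of $\sum u_\alpha v_\alpha$ over the exponents $u$ of this Laurent polynomial. The \emph{superpotential polytope} is
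\[
\Gamma_G(\rr)=\{v\in\R^{\PP}\mid \Trop_G(W_i)(v)+r_i\ge0\text{ for }i=1,\dots,n\}.
\]

\subsection{}
Our purpose is to give an elementary proof of the main theorem of Rietsch and Williams, in the following form.

\begin{theorem}[{see \cite[Theorem 1.1, Sections 16 and 19]{RW}}]\label{t:main}
Let $G$ be any seed, let $\PP$ be ordered in any way, and let $D=\sum r_iD_i$ with $\rr\in\Z^n$. Then
\begin{equation}\label{e:main}
\val_G(L_D)=\Gamma_G(\rr)\cap\Z^{\PP}.
\end{equation}
Moreover $\Delta_G(D)=\Gamma_G(\rr)$, and this is a rational polytope (empty if $\sum r_i<0$).
\end{theorem}

As in \cite{RW}, we start from the rectangles seed, where $\Gamma_G(\rr)$ is a Gelfand-Tsetlin polytope, and perform one mutation at a time. There are two obstacles. Mutation at $\nu$ inverts $x_\nu$, so to find the new lowest terms we must bound certain highest powers of $x_\nu$. Also, the calculation requires $\nu$ to be last in the ordering, so we must be allowed to reorder $\PP$ between mutations.

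We overcome both by using the cluster Poisson bracket, under which $\bigoplus_D L_D$ is closed. Consider Laurent polynomials whose exponents lie on a line of a given direction. After a rescaling, bracketing with one of them acts on the others as differentiation in one variable. If its lowest exponent lies on a suitable facet of the cone of valuations, then repeating the operation would eventually lead out of the cone, so some derivative vanishes. This bounds a degree (Lemma~\ref{l:key}), and the one bound removes both obstacles.

The proof uses classical facts about Pl\"ucker coordinates, Scott's cluster structure and the Laurent phenomenon. It does not use canonical bases, scattering diagrams, categorification, green sequences, sign-coherence, or positivity of Laurent expansions.

\subsection{}
The second main result of \cite{RW} follows quickly. For Young diagrams $\mu$ and $\lambda$, let $\maxdiag(\mu\setminus\lambda)$ be the largest number of boxes of $\mu\setminus\lambda$ on one diagonal of slope $-1$. The remaining notation is explained in Section~\ref{s:notation}.

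\begin{theorem}[{see \cite[Theorem 1.2]{RW}}]\label{t:maxdiag}
For any seed $G$, the lattice points of $\Delta_G(D_m)$ are the $\binom nk$ points $\val_G(P_\lambda/P_{\max})$. If $G$ comes from a plabic graph and $p_\alpha$ is the Pl\"ucker coordinate $p_\mu$, then $\val_G(P_\lambda/P_{\max})_\alpha=\maxdiag(\mu\setminus\lambda)$.
\end{theorem}

\subsection{}
The earlier proofs of Theorem~\ref{t:main} supply a basis whose leading terms are known in all seeds. Rietsch and Williams use the theta basis of Gross, Hacking, Keel and Kontsevich \cite{GHKK}, and avoid it for plabic graphs whose polytope is integral. Bossinger, Cheung, Magee and N\'ajera Ch\'avez \cite{BCMN} extend the theta basis approach to other cluster varieties. Jensen, King and Su \cite{JKS} give a proof through Cohen-Macaulay modules and generic cluster characters. Bases adapted to many valuations at once have recently also been constructed by Blum and Liu \cite{BL}, using birational geometry, and by Fei and Liu \cite{FL}, using quantum cluster algebras with reddening sequences.

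The inductive strategy, the content of Section~\ref{s:rect}, and Lemma~\ref{l:trop} come from \cite{RW} and \cite{MR}; we include proofs. The Poisson bracket is due to Gekhtman, Shapiro and Vainshtein \cite{GSV}, see also \cite{FG}. Studying a change of term order on a single wall is the idea behind the Gr\"obner fan \cite{MoR}. It was applied to Newton-Okounkov bodies by Escobar and Harada, and by Ilten in his appendix to their paper \cite{EH}. The rescaling in Lemma~\ref{l:key} has the shape of a wall-crossing automorphism in a scattering diagram \cite{GHKK}. To our knowledge the results of Section~\ref{s:poisson}, and their use in Section~\ref{s:proof}, are new.

\section{Notation for Grassmannians and seeds}\label{s:notation}

In this section we fix conventions and state the results that we quote. We write $[a]_+=\max(a,0)$, and $e_\alpha$ denotes a standard basis vector.

\subsection{Pl\"ucker coordinates}
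Let $\PP=[1,m]\times[1,k]$ be the set of boxes of an $m\times k$ rectangle, indexed like the entries of a matrix. The border of a Young diagram $\lambda\subseteq\PP$ is a path from the northeast to the southwest corner, and we number its steps $1,\dots,n$. The south steps index a Pl\"ucker coordinate $P_\lambda$ of $\X$, and the west steps index a Pl\"ucker coordinate $p_\lambda$ of $\checkX$. We write $i\times j$ for the rectangular diagram with $i$ rows and $j$ columns, and $P_{\max}=P_{m\times k}$.

Let $\mu_i$ and $\mu_i^\square$ have west steps $[i+1,i+k]$ and $[i+1,i+k-1]\cup\{i+k+1\}$ modulo $n$. Thus $\mu_i=i\times k$ for $1\le i\le m$, and $\mu_{n-j}=m\times j$ for $0\le j\le k$. The diagram $\mu_i^\square$ is $\mu_i$ with one box added, except that $\mu_m^\square=(m-1)\times(k-1)$. We set
\[
D_i=\{P_{\mu_i}=0\},\qquad W_i=p_{\mu_i^\square}/p_{\mu_i}.
\]

We use the following classical facts about the homogeneous coordinate ring $\CX$, see \cite[Chapters 8 and 9]{Ful}. It is a unique factorisation domain. Its part of degree $r\ge0$ equals $H^0(\X,\mathcal O(r))$, and the dimension of this part is the number of chains of Young diagrams $\lambda^1\subseteq\dots\subseteq\lambda^r\subseteq\PP$. In particular
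\begin{equation}\label{e:LD}
L_D=\Big\{F\big/\textstyle\prod_i P_{\mu_i}^{r_i}\ \Big|\ F\in\CX\text{ homogeneous of degree }\sum r_i\Big\}.
\end{equation}
For homogeneous $F$ we write $\bar F=F/P_{\max}^{\deg F}$.

\subsection{Seeds}
A box $(i,j)\in\PP$ is \emph{frozen} if $i=m$ or $j=k$, and \emph{mutable} otherwise. Let $I$ be the set of mutable boxes. A \emph{filter} is the complement $U\subseteq\PP$ of a Young diagram, and we put $x^U=\prod_{\alpha\in U}x_\alpha$.

\begin{definition}[The rectangles seed]
The seed $\Grec$ consists of the following data.
\begin{enumerate}
\item The quiver on $\PP$ with arrows
\begin{equation}\label{e:quiver}
(i,j)\to(i,j+1),\qquad (i,j)\to(i+1,j),\qquad (i+1,j+1)\to(i,j).
\end{equation}
We record it by the skew-symmetric matrix $b$ with $b_{\alpha\eta}=1$ for each arrow $\alpha\to\eta$.
\item The coordinates $p_{(i,j)}=p_{i\times j}$ on $\checkX$, normalised by $p_\emptyset=1$.
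\item The coordinates $x_{ij}$ on $\X$ defined as follows. Let $E_{ij}=\sum x^U$, summed over the nonempty filters $U$ whose first row is $i$ and whose first column is $j$. The point with coordinates $(x_{ij})$ is the row span of the $m\times n$ matrix which has the identity in its first $m$ columns and $(-1)^{m-i}E_{ij}$ in position $(i,n+1-j)$.
\end{enumerate}
\end{definition}

The parametrisation in (3) is birational, as \eqref{e:Y} below confirms.

\begin{definition}[Mutation]
The mutation $G'$ of a seed $G$ at $\nu\in I$ is given by
\begin{align}
b'_{\alpha\eta}&=\begin{cases}-b_{\alpha\eta}&\text{if }\nu\in\{\alpha,\eta\},\\
b_{\alpha\eta}+[b_{\alpha\nu}]_+b_{\nu\eta}+b_{\alpha\nu}[-b_{\nu\eta}]_+&\text{otherwise,}\end{cases}\label{e:bmut}\\
p'_\nu&=p_\nu^{-1}\Big(\prod_\eta p_\eta^{[b_{\nu\eta}]_+}+\prod_\eta p_\eta^{[-b_{\nu\eta}]_+}\Big),\qquad p'_\alpha=p_\alpha\quad(\alpha\ne\nu),\label{e:pmut}\\
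x'_\nu&=x_\nu^{-1},\qquad x'_\alpha=x_\alpha\,x_\nu^{[b_{\alpha\nu}]_+}(1+x_\nu)^{-b_{\alpha\nu}}\quad(\alpha\ne\nu).\label{e:xmut}
\end{align}
A \emph{seed} is anything obtained from $\Grec$ by finitely many mutations.
\end{definition}

\begin{remark}
These are the seeds of type $\pi_{k,n}$ of \cite[Sections 5 and 6]{RW}. Indeed, $\Grec$ is the seed of the rectangles plabic graph, where we record a path by the filter of faces on its left. All other reduced plabic graphs of that type are reached from it by moves \cite[Theorem 13.4]{Pos}. We keep the index set $\PP$ fixed under mutation, and we omit the frozen vertex $\emptyset$. Entries of $b$ between two frozen vertices have no effect on \eqref{e:pmut} or \eqref{e:xmut}.
\end{remark}

\begin{theorem}[Scott; Fomin and Zelevinsky]\label{t:scott}
Drop the normalisation $p_\emptyset=1$, and add to the quiver \eqref{e:quiver} a frozen vertex $\emptyset$ with variable $p_\emptyset$ and an arrow $\emptyset\to(1,1)$. The resulting cluster variables, including the frozen variables $p_{\mu_1},\dots,p_{\mu_n}$, are homogeneous elements of the homogeneous coordinate ring of $\checkX$, and they generate it. In any seed, each element of this ring is a Laurent polynomial in which the frozen variables have nonnegative exponents.
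\end{theorem}

The first assertion is in \cite{Sco}, see also \cite[Section 6.7]{FWZ}. The second is the Laurent phenomenon, \cite[Theorem 3.1]{FZ1} and \cite[Proposition 11.2]{FZ2}. It shows that the $W_i$ are Laurent polynomials in every seed.

Finally, let $L$ be a finite-dimensional space of Laurent polynomials, with the exponents totally ordered. Gaussian elimination shows that
\begin{equation}\label{e:count}
\text{the nonzero elements of $L$ have exactly $\dim L$ distinct lowest exponents.}
\end{equation}

\section{The rectangles seed and Gelfand-Tsetlin patterns}\label{s:rect}

In this section we prove \eqref{e:main} for $G=\Grec$. We use the unimodular change of coordinates
\[
\phi_{ij}(v)=v_{ij}-v_{i-1,j-1},\qquad\text{where }v_{0j}=v_{i0}=0.
\]

\begin{lemma}\label{l:flow}
Let $U=\PP\setminus\lambda$, and let $v\in\Z^\PP$ be such that $\phi(v)$ is the indicator function $\mathbf 1_U$. Then $\bar P_\lambda$ is $x^v$ times a polynomial in the mutable variables with constant term $1$. If $U$ is a rectangle, then $\bar P_\lambda=x^v$.
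\end{lemma}

\begin{proof}
For a filter $V$ let $\sigma V$ be the filter $(V+(1,1))\cap\PP$. Let $i_s$ and $j_s$ be the first row and column of $\sigma^sU$, for those $s\ge0$ for which it is nonempty. If column $k-s$ of $U$ begins in row $i$, then the west step on top of that column has label $i+s$. So the $i_s$ are the west steps of $\lambda$ lying in $[1,m]$. Symmetrically, the $n+1-j_s$ are the south steps larger than $m$. Hence $\bar P_\lambda=\det(E_{i_sj_t})$.

The map $V\mapsto V\setminus\sigma V$ identifies the filters occurring in $E_{ij}$ with the paths of boxes going west and south from $(i,k)$ to $(m,j)$. If each box of the path is weighted by the product of the variables on its diagonal from that box onwards, then the path has weight $x^V$. The Lindstr\"om-Gessel-Viennot lemma expands the determinant as a sum over families of disjoint paths. That is,
\[
\bar P_\lambda=\sum x^{V_0}x^{V_1}x^{V_2}\cdots,
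\]
summed over sequences of filters such that $V_{s+1}\subseteq\sigma V_s$ and $V_s$ has the same frozen boxes as $\sigma^sU$.

The sequence $V_s=\sigma^sU$ contributes $x^v$. Every sequence satisfies $V_s\supseteq\sigma^sU$, by descending induction on $s$: if $\alpha\in\sigma^sU$ is mutable, then $\alpha+(1,1)\in\sigma^{s+1}U\subseteq V_{s+1}\subseteq\sigma V_s$, so $\alpha\in V_s$. If $U$ is a rectangle, then $\sigma^sU$ is also the largest filter with its frozen boxes, and the sum has only one term.
\end{proof}

\begin{lemma}[{compare \cite[Proposition 6.10]{MR}}]\label{l:W}
Put $y_{ij}=p_{i\times j}/p_{(i-1)\times(j-1)}$. Then $W_n=y_{11}$, $W_m=y_{mk}^{-1}$, and
\[
W_i=\sum_{j=1}^k\frac{y_{i+1,j}}{y_{ij}}\quad(0<i<m),\qquad
W_{n-j}=\sum_{i=1}^m\frac{y_{i,j+1}}{y_{ij}}\quad(0<j<k).
\]
\end{lemma}

\begin{proof}
The first two formulas hold by definition. Fix $0<i<m$. Let $\tilde p_j$ be the Pl\"ucker coordinate of $i\times j$ with a box added in row $i+1$, and let $\tilde p_0=0$. Then
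\[
\tilde p_j\,p_{i\times(j-1)}-\tilde p_{j-1}\,p_{i\times j}=p_{(i+1)\times j}\,p_{(i-1)\times(j-1)}.
\]
This is trivial for $j=1$, and is a three-term Pl\"ucker relation for $j>1$. Dividing by $p_{i\times j}\,p_{i\times(j-1)}$ and summing over $j$ gives the formula for $W_i=\tilde p_k/p_{i\times k}$. Transposing all diagrams gives the formula for $W_{n-j}$.
\end{proof}

\begin{proposition}\label{p:base}
For $G=\Grec$, the set $\Gamma_G(\rr)$ is compact and \eqref{e:main} holds for every ordering of $\PP$.
\end{proposition}

\begin{proof}
Let $r=\sum r_i$. By Lemma~\ref{l:flow} we have $\prod_i\bar P_{\mu_i}^{r_i}=x^w$, where
\[
\phi_{ij}(w)=r_n+\sum_{0<s<i}r_s+\sum_{0<s<j}r_{n-s}.
\]
By Lemma~\ref{l:W}, a point $v$ lies in $\Gamma_G(\rr)$ if and only if the array $g=\phi(v+w)$ satisfies
\[
0\le g_{11},\qquad g_{ij}\le g_{i+1,j},\qquad g_{ij}\le g_{i,j+1},\qquad g_{mk}\le r.
\]
These arrays are Gelfand-Tsetlin patterns, and they form a compact set. If $r<0$ there are none, and $L_D=0$. If $r\ge0$, the integral ones correspond bijectively to chains $\lambda^1\subseteq\dots\subseteq\lambda^r$ by $g=\sum_s\mathbf 1_{\PP\setminus\lambda^s}$, so there are $\dim L_D$ of them. By Lemma~\ref{l:flow} the corresponding $v$ is the valuation of $\prod_sP_{\lambda^s}/\prod_iP_{\mu_i}^{r_i}\in L_D$. Now \eqref{e:count} gives \eqref{e:main}.
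\end{proof}

\section{The Poisson bracket and the cluster variables of $\X$}\label{s:cluster}

In this section we show that the spaces $L_D$ are compatible with the Poisson bracket, and that in each seed they contain certain monomials and binomials.

\subsection{The bracket}
A skew-symmetric form $\omega$ on a lattice $M$ defines a Poisson bracket $\{x^u,x^v\}=\omega(u,v)x^{u+v}$ on $\C[M]$ and on its field of fractions. Fix $0\ne e\in M$ and put $z=x^e$, $\beta=\omega(e,\cdot)$ and $\partial=d/dz$. For rational functions $h$ and $f$ of $z$, the Leibniz rule gives
\begin{equation}\label{e:wronskian}
\omega(u,v)\,x^{u+v}hf-\{x^uh,x^vf\}=x^{u+v+e}\big(\beta(u)\,h\,\partial f-\beta(v)\,f\,\partial h\big).
\end{equation}

A seed $G$ gives the form $\omega_G(u,v)=\sum b_{\alpha\eta}u_\alpha v_\eta$ on $\Z^\PP$, and thus a bracket on $\C(\X)$. Let $G'$ be the mutation of $G$ at $\nu$, and take $e=e_\nu$, so that $z=x_\nu$. Let $T$ be the linear involution with $Te_\nu=-e_\nu$ and $Te_\alpha=e_\alpha+[b_{\alpha\nu}]_+e_\nu$ for $\alpha\ne\nu$. It changes only the $\nu$-th coordinate of a vector. Then \eqref{e:xmut} and \eqref{e:bmut} become
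\begin{equation}\label{e:T}
(x')^{Tv}=x^v(1+z)^{\beta(v)},\qquad \omega_{G'}(Tu,Tv)=\omega_G(u,v).
\end{equation}
The right side of \eqref{e:wronskian} vanishes for $h=(1+z)^{\beta(u)}$ and $f=(1+z)^{\beta(v)}$. Hence $G$ and $G'$ define the same bracket, and the bracket on $\C(\X)$ is independent of the seed.

\subsection{Cluster variables}
For $0\le i\le m$ and $0\le j\le k$, let $A_{ij}=P_\lambda$, where $\PP\setminus\lambda=[i+1,m]\times[j+1,k]$. The south steps of $\lambda$ are $[1,i]\cup[i+k-j+1,n-j]$, and $A_{ij}=P_{\max}$ if $i=m$ or $j=k$. Put $\PP^*=[0,m-1]\times[0,k-1]$, so that $\PP\cap\PP^*=I$.

We apply Theorem~\ref{t:scott} to $\X$, that is, with $k$ and $m$ interchanged. The role of $p_\emptyset$ is played by $P_{\max}$, and the initial variable at the vertex $(k-j,m-i)$ is $A_{ij}$. We rename that vertex $(i,j)$ and reverse all arrows, which does not alter the exchange relations. Apart from the vertex of $P_{\max}$, this gives the quiver \eqref{e:quiver} on $\PP^*$, with mutable set $I$. Performing on it the mutations that lead from $\Grec$ to $G$, we obtain homogeneous elements $A_\eta\in\CX$, $\eta\in\PP^*$, and an exchange matrix $b^*$ indexed by $\PP^*$.

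The next lemma is a case of the usual relation between $\mathcal A$- and $\mathcal X$-coordinates, see \cite[Proposition 3.9]{FZ4}, \cite{FG} and \cite[Proposition 4.7]{Wil}. A direct calculation in $\Grec$ replaces the twist map used in \cite[Section 7]{RW}.

\begin{lemma}\label{l:c}
In every seed we have $x_\alpha=\prod_{\eta\in\PP^*}\bar A_\eta^{\,c_{\alpha\eta}}$ for an integer matrix $c$ of determinant $\pm1$, with $c_{\alpha\nu}=b_{\alpha\nu}$ and $c_{\nu\eta}=b^*_{\nu\eta}$ for all $\nu\in I$.
\end{lemma}

\begin{proof}
In $\Grec$, Lemma~\ref{l:flow} says that the $\bar A_{ij}$ are monomials in $x$, and by inclusion-exclusion it gives
\begin{equation}\label{e:Y}
x^v=\prod_{(i,j)\in\PP}\Big(\frac{\bar A_{i-1,j-1}\,\bar A_{ij}}{\bar A_{i-1,j}\,\bar A_{i,j-1}}\Big)^{\phi_{ij}(v)}.
\end{equation}
So $c$ exists and is invertible over $\Z$. Let $\nu=(i,j)$ be mutable. The exponent of $\bar A_\nu$ in \eqref{e:Y} is
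\[
v_{i,j-1}+v_{i-1,j}+v_{i+1,j+1}-v_{i,j+1}-v_{i+1,j}-v_{i-1,j-1}=\sum_\alpha v_\alpha b_{\alpha\nu},
\]
and taking $v=e_\nu$ gives
\[
x_\nu=\frac{\bar A_{i,j+1}\,\bar A_{i+1,j}\,\bar A_{i-1,j-1}}{\bar A_{i,j-1}\,\bar A_{i-1,j}\,\bar A_{i+1,j+1}}=\prod_\eta\bar A_\eta^{\,b^*_{\nu\eta}}.
\]

Now suppose the lemma holds for $G$. The exchange relation at $\nu$ reads
\begin{equation}\label{e:exchange}
\bar A_\nu\bar A'_\nu=(1+x_\nu)\prod_\eta\bar A_\eta^{\,[-c_{\nu\eta}]_+}.
\end{equation}
Use it to eliminate $1+x_\nu$ from \eqref{e:xmut}. This expresses the $x'_\alpha$ as Laurent monomials in the $\bar A'_\eta$, with exponent matrix $c'$ obtained from $c$ by the rule \eqref{e:bmut}. So the mutable columns and rows of $c'$ are as claimed. Since $c_{\nu\nu}=0$, that rule is a composition of elementary row and column operations over $\Z$, and $\det c'=\pm1$.
\end{proof}

We say that a nonzero rational function on $\X$ has \emph{weight} $w\in\Z^{\PP\setminus I}$ if it is $x^w$ times a rational function of the mutable variables $x_\nu$. By \eqref{e:xmut} this property does not depend on the seed.

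\begin{proposition}\label{p:input}
The following hold in every seed $G$.
\begin{enumerate}
\item Each $L_D$ is spanned by Laurent polynomials in $x$ that have a weight.
\item $\{L_D,L_{D'}\}\subseteq L_{D+D'}$.
\item For each $\nu\in I$, some $L_D$ contains elements $x^{a_\nu}$ and $x^{a'_\nu}(1+x_\nu)$ such that
\[
\omega_G(e_\eta,a_\nu)=-\delta_{\eta\nu}\ \text{ for all }\eta\in I,\qquad \omega_G(e_\nu,a'_\nu)=1.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:c}, the Laurent monomials in $x$ are exactly the Laurent monomials of degree $0$ in $P_{\max}$ and the $A_\eta$. By \eqref{e:LD} and Theorem~\ref{t:scott}, each element of $L_D$ is a linear combination of such monomials in which every $P_{\mu_i}$ has exponent at least $-r_i$. Each $\bar P_\lambda$ has a weight by Lemma~\ref{l:flow}, so (1) follows.

Let $f\in L_D$ and $g\in L_{D'}$, and put $H=\{f,g\}\prod_iP_{\mu_i}^{r_i+r'_i}$. The bracket of two monomials is a scalar multiple of their product. Therefore $H\in\CX[A_\nu^{-1}\mid\nu\in I]$ for every seed. Suppose a prime $\pi$ divides the denominator of $H$ in lowest terms. The variables of the rectangles seed are distinct Pl\"ucker coordinates, hence pairwise nonassociate primes, so we may take $\pi$ to be one of them, say $A_\nu$ with $\nu\in I$. Mutating at $\nu$, we find that $A_\nu$ divides $A'_\nu$. But in the mutated seed $A'_\nu/A_\nu$ is $(A'_\nu)^2$ divided by a sum of two distinct monomials, which is not a Laurent polynomial. This contradicts Theorem~\ref{t:scott}. So $H\in\CX$, and (2) follows from \eqref{e:LD}.

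For (3) take $\bar A_\nu$ and $\bar A'_\nu$, which lie in $L_{rD_m}$ for large $r$. They have the required form by Lemma~\ref{l:c} and \eqref{e:exchange}, because for $\eta\in I$ the exponent of $\bar A_\eta$ in $x^v$ is $\sum_\alpha v_\alpha b_{\alpha\eta}=-\omega_G(e_\eta,v)$.
\end{proof}

\section{Lowest terms in a Poisson algebra}\label{s:poisson}

In this section we prove the degree bound and use it to change the ordering. Neither argument refers to Grassmannians.

Let $M=\Lambda\times\Z^I$ be a lattice with an integral skew-symmetric form $\omega$, and grade $\C[M]$ by $\Lambda$. Let $R\subseteq\C[M]$ be a graded subalgebra which is closed under the bracket and has finite-dimensional graded pieces. By an \emph{order} we mean a total order $\prec$ on $\Z^I$ compatible with addition. We call it \emph{positive} if $e_\nu\succ0$ for all $\nu\in I$. An order lets us compare the exponents of a homogeneous element. Let $S(R,\prec)\subseteq M$ be the set of lowest exponents of the nonzero homogeneous elements of $R$.

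Let $C\subseteq M\otimes\R$ be a rational polyhedral cone of full dimension, which may contain lines. A \emph{facet form} is a linear form $\ell$ which is nonnegative on $C$ and for which $C\cap\ker\ell$ is a facet. A point lies in $C$ if and only if all facet forms are nonnegative at it.

\subsection{The degree bound}

\begin{definition}[Initial strings]
Suppose that $\prec$ has a least positive element $e$, and put $z=x^e$. If $F$ is homogeneous with lowest exponent $v$, its \emph{initial string} is the sum $x^vf(z)$ of those terms of $F$ whose exponents lie in $v+\Z e$.
\end{definition}

Nothing lies strictly between $je$ and $(j+1)e$. Hence each of the remaining exponents of $F$ is larger than every element of $v+\Z e$.

\begin{lemma}\label{l:key}
Suppose that $S(R,\prec)=C\cap M$, that $\prec$ has a least positive element $e$, and that $\beta=\omega(e,\cdot)$ is nonzero. Let $\ell$ be a facet form with $\ell(e)<0$. Then there is a series $\rho\in1+z\C[[z]]$ with the following property. If $f\in\C[z]$ and $x^vf(z)$ is the initial string of a nonzero homogeneous element of $R$, then $g=f\rho^{-\beta(v)}$ is a polynomial, and
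\[
\ell\big(v+(\deg g)\,e\big)\ge0.
\]
\end{lemma}

\begin{proof}
For $v\in M$, let $B(v)$ consist of $0$ and all $f\in\C[z]$ such that $x^vf$ is the initial string of a nonzero homogeneous element of $R$. We allow $f(0)=0$. If $B(v)\ne\{0\}$, then $v+se\in C$ for some $s\ge0$. As $\ell(e)<0$, we get
\begin{equation}\label{e:B}
B(v)\ne\{0\}\quad\Longrightarrow\quad\ell(v)\ge0.
\end{equation}

The lattice points of the facet $C\cap\ker\ell$, together with $e$, span $M\otimes\R$. Since $\beta(e)=0$, one of these lattice points $u$ has $\beta(u)\ne0$. Since $u\in S(R,\prec)$, there is an $h\in B(u)$ with $h(0)=1$. We set $\rho=h^{1/\beta(u)}\in1+z\C[[z]]$.

Let $0\ne f\in B(v)$, and let $H,F\in R$ have initial strings $x^uh$ and $x^vf$. The terms of $\omega(u,v)HF-\{H,F\}\in R$ with exponents in $u+v+\Z e$ add up to the right side of \eqref{e:wronskian}, and all other exponents are larger than this coset. Hence
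\[
f_1=h\,\partial f-\frac{\beta(v)}{\beta(u)}\,f\,\partial h\quad\text{lies in }B(v+u+e).
\]
On the other hand, differentiating gives
\[
\partial\big(f\rho^{-\beta(v)}\big)=f_1\,\rho^{-\beta(v+u+e)}.
\]
By iteration, $\partial^jg$ is a power of $\rho$ times an element of $B(v+ju+je)$. If $\partial^jg\ne0$, then \eqref{e:B} and $\ell(u)=0$ give $\ell(v+je)\ge0$. This inequality fails for large $j$, so $g$ is a polynomial. Taking $j=\deg g$ finishes the proof.
\end{proof}

\subsection{Changing the order}

\begin{proposition}\label{p:order}
Suppose that for each $\nu\in I$ the algebra $R$ contains a monomial $x^{a_\nu}$ with $\omega(e_\eta,a_\nu)=-\delta_{\eta\nu}$ for all $\eta\in I$. If $S(R,\prec)=C\cap M$ for one positive order, then this holds for every positive order.
\end{proposition}

\begin{proof}
By Gordan's lemma the monoid $C\cap M$ has a finite generating set $V$. For $v\in V$, Gaussian elimination gives a homogeneous $F_v\in R$ with $\prec$-lowest term $x^v$ and \emph{no other exponent in $C$}. Let $K\subseteq\R^I$ be the cone generated by the $e_\nu$ and by the differences $u-v$, where $v\in V$ and $u\ne v$ is an exponent of $F_v$. These finitely many generators are all $\succ0$, so $K$ contains no line.

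Let $\prec'$ be any order in which the generators of $K$ are positive. Then $F_v$ still has lowest exponent $v$. Taking products gives $C\cap M\subseteq S(R,\prec')$, and \eqref{e:count}, applied in each degree, gives
\begin{equation}\label{e:K}
S(R,\prec')=C\cap M.
\end{equation}
It is therefore enough to prove that $K$ is the orthant $\R_{\ge0}^I$.

If it is not, then $K$ has an extremal ray outside the orthant, and this ray is spanned by one of the differences $u-v$. Write $u-v=je$ with $j>0$ and $e=\sum\epsilon_\nu e_\nu$ primitive. Some $\epsilon_\nu$ is negative, and because $e\succ0$ another is positive. Choose a basis $w_1,\dots,w_s$ of linear forms on $\R^I$ such that $w_1$ is positive on $K\setminus\R_{\ge0}e$, the forms $w_1,\dots,w_{s-1}$ vanish at $e$, and $w_s(e)>0$. Let $\prec'$ compare the values of $(w_1,\dots,w_s)$ lexicographically. Then $e$ is its least positive element, and \eqref{e:K} holds.

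Since $v\in C$ and $u=v+je\notin C$, there is a facet form with $\ell(u)<0$, and it has $\ell(e)<0$. We have $\beta(a_\nu)=-\epsilon_\nu$, so $\beta\ne0$ and Lemma~\ref{l:key} applies. For the monomials $x^{a_\nu}$ it says that every $\rho^{\epsilon_\nu}$ is a polynomial. Thus a positive and a negative power of $\rho$ are polynomials, which forces $\rho=1$. Finally, the initial string $x^vf(z)$ of $F_v$ has $\deg f\ge j$, so the lemma gives
\[
\ell(u)=\ell(v+je)\ge\ell\big(v+(\deg f)\,e\big)\ge0.
\]
This contradicts the choice of $\ell$.
\end{proof}

\section{The proof of the main theorem}\label{s:proof}

In this section we follow both sides of \eqref{e:main} through one mutation. Let $G'$ be the mutation of $G$ at $\nu$, and let $e=e_\nu$, $z=x_\nu$, $\beta$ and $T$ be as in \eqref{e:T}.

\subsection{Mutation of the polytopes}
Let $\Psi:\R^\PP\to\R^\PP$ be the map which replaces the coordinate $v_\nu$ by
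\[
\min\Big(\sum_\eta[b_{\nu\eta}]_+v_\eta,\ \sum_\eta[-b_{\nu\eta}]_+v_\eta\Big)-v_\nu
\]
and fixes the other coordinates. It is a continuous involution and preserves $\Z^\PP$. The first sum minus the second is $\beta(v)$, so
\begin{equation}\label{e:Psi}
\Psi(v)=T\big(v+[-\beta(v)]_+\,e\big).
\end{equation}

\begin{lemma}\label{l:trop}
We have $\Gamma_{G'}(\rr)=\Psi(\Gamma_G(\rr))$.
\end{lemma}

\begin{proof}
We show that $\Trop_{G'}(W_i)(\Psi(v))=\Trop_G(W_i)(v)$. By continuity we may assume that the coordinates of $v$ are linearly independent over $\mathbb Q$, and then so are those of $\Psi(v)$. Consider the real valuation of $\C(\checkX)$, trivial on $\C$, with $p_\alpha\mapsto v_\alpha$. By \eqref{e:pmut} it sends $p'_\alpha$ to $\Psi(v)_\alpha$. In either seed, distinct Laurent monomials have distinct values. So both sides equal the value of $W_i$.
\end{proof}

\subsection{Mutation of the valuations}

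\begin{proof}[Proof of Theorem~\ref{t:main}]
We treat all divisors together. Let $M=\Z^n\times\Z^\PP$ and $\Lambda=\Z^n\times\Z^{\PP\setminus I}$, and write $t^\rr x^v$ for the monomial with exponent $(\rr,v)$. We pull $\omega_G$ back to $M$, and let $T$ and $\Psi$ act trivially on $\Z^n$. For a seed $G$ put
\[
R_G=\bigoplus_{\rr\in\Z^n}t^\rr L_{\sum r_iD_i}\subseteq\C[M],\qquad
C_G=\{(\rr,v)\mid\Trop_G(W_i)(v)+r_i\ge0\text{ for all }i\},
\]
where functions are expanded in the coordinates of $G$. By Proposition~\ref{p:input}, $R_G$ is an algebra as in Section~\ref{s:poisson}, and it contains the monomials required in Proposition~\ref{p:order}. The set $C_G\subseteq M\otimes\R$ is a rational polyhedral cone with $((1,\dots,1),0)$ in its interior.

An ordering of $\PP$ induces a positive order $\prec$ on $\Z^I$. The lowest term of an element of $L_D$ is the lowest term of one of its weight components, and these lie in $L_D$. So \eqref{e:main} holds for all $D$ if and only if $S(R_G,\prec)=C_G\cap M$. By Proposition~\ref{p:order}, it suffices to check this for one ordering in each seed.

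Proposition~\ref{p:base} covers $\Grec$. Assume that \eqref{e:main} holds for $G$, for all $D$ and all orderings, and consider $G'$. In both seeds we use an ordering in which $\nu$ is compared last. Then $e=e_\nu$ is the least positive element.

Let $F\in R_G$ be nonzero and homogeneous, with lowest exponent $v\in C_G\cap M$ and initial string $x^vf(z)$. Group the terms of $F$ by cosets of $\Z e$. The change of coordinates \eqref{e:T} respects these cosets, and it turns the initial string into
\[
(x')^{Tv}f(z)(1+z)^{-\beta(v)},\qquad z=1/x'_\nu.
\]
Since $F$ is a Laurent polynomial in $x'$, the polynomial $f$ is divisible by $(1+z)^{[\beta(v)]_+}$. Hence
\[
d:=\deg f-[\beta(v)]_+\ge0.
\]
The lowest power of $x'_\nu$ is the highest power of $z$. So by \eqref{e:Psi} the lowest exponent of $F$ in the seed $G'$ is
\[
T\big(v+(\deg f-\beta(v))\,e\big)=\Psi(v+de).
\]

We claim that $v+de\in C_G$. Let $\ell$ be a facet form of $C_G$. If $\ell(e)\ge0$, then $\ell(v+de)\ge\ell(v)\ge0$. If $\ell(e)<0$, we apply Lemma~\ref{l:key}. For the two elements in Proposition~\ref{p:input}(3), whose exponents have $\beta=-1$ and $\beta=1$, it says that $\rho$ and $(1+z)/\rho$ are polynomials. Thus $\rho=1$ or $\rho=1+z$. In either case $g=f\rho^{-\beta(v)}$ has degree at least $d$, so
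\[
\ell(v+de)\ge\ell\big(v+(\deg g)\,e\big)\ge0.
\]
This proves the claim. Together with Lemma~\ref{l:trop} it gives
\[
\val_{G'}(L_D)\subseteq\Psi\big(\Gamma_G(\rr)\cap\Z^\PP\big)=\Gamma_{G'}(\rr)\cap\Z^\PP.
\]
Both sides have $\dim L_D$ elements, by \eqref{e:count} and the inductive hypothesis, so they are equal. This proves \eqref{e:main} for every seed.

By Proposition~\ref{p:base} and Lemma~\ref{l:trop}, the rational polyhedron $\Gamma_G(\rr)$ is compact, so it is a rational polytope. Since $\Gamma_G(s\rr)=s\Gamma_G(\rr)$, equation \eqref{e:main} shows that $\bigcup_s\frac1s\val_G(L_{sD})$ is its set of rational points. Therefore $\Delta_G(D)=\Gamma_G(\rr)$.
\end{proof}

\begin{example}
Let $k=m=2$ and $G=\Grec$, so that $z=x_{11}$ and $\beta(v)=v_{12}+v_{21}-v_{22}$. The elements in Proposition~\ref{p:input}(3) are $\bar P_{\{1,3\}}=x_{22}$ and $\bar P_{\{2,4\}}=x_{12}x_{21}x_{22}(1+z)$, both in $L_{D_2}$. The facet forms with $\ell(e)<0$ are, up to scale,
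\[
\phi_{21}-\phi_{11}+r_1,\quad \phi_{12}-\phi_{11}+r_3,\quad \phi_{22}-\phi_{12}+r_1,\quad \phi_{22}-\phi_{21}+r_3.
\]
The first two vanish at the exponent of $t_2\bar P_{\{1,3\}}$ and give $\rho=1$. The last two vanish at the lowest exponent of $t_2\bar P_{\{2,4\}}$ and give $\rho=1+z$.
\end{example}

\section{Valuations of Pl\"ucker coordinates}

In this section we deduce Theorem~\ref{t:maxdiag}. Here we index the Pl\"ucker coordinates of $\checkX$ by sets of south steps. By \cite[Theorem 13.4]{Pos} and \cite{Sco}, each seed coming from a plabic graph is reached from $\Grec$ by square moves. A square move is a mutation whose exchange relation \eqref{e:pmut} is a three-term relation
\[
p_{Kac}\,p_{Kbd}=p_{Kab}\,p_{Kcd}+p_{Kad}\,p_{Kbc},
\]
where $a<b<c<d$ lie outside $K$, and $Kac$ means $K\cup\{a,c\}$.

\begin{proof}[Proof of Theorem~\ref{t:maxdiag}]
By Lemma~\ref{l:flow}, the coordinate $\val_{\Grec}(\bar P_\lambda)_{ij}$ counts the boxes of $(i\times j)\setminus\lambda$ on the diagonal through $(i,j)$. Any other diagonal of this skew shape can be slid south or east to end at $(i,j)$ without leaving the shape. So the formula in the theorem holds for $\Grec$.

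The weight of $\bar P_\lambda$ thus records the lengths of all diagonals of $\PP\setminus\lambda$, and it determines $\lambda$. In every seed this weight is the frozen part of $\val_G(\bar P_\lambda)$. Hence these $\binom nk$ valuations are distinct and exhaust $\val_G(L_{D_m})$. By Theorem~\ref{t:main} they are the lattice points of $\Delta_G(D_m)$. The map $\Psi$ takes them to the lattice points of $\Delta_{G'}(D_m)$ and preserves frozen coordinates, so
\[
\val_{G'}(\bar P_\lambda)=\Psi(\val_G(\bar P_\lambda)).
\]

Fix $\lambda$, with set of south steps $J_\lambda$. If $\mu$ has south steps $J$, then its diagonal $\{(i,j)\mid j-i=k-s\}$ has $|J\cap[1,s]|-[s-k]_+$ boxes. Therefore $\maxdiag(\mu\setminus\lambda)$ equals
\[
\kappa(J)=\max_{0\le s\le n}h_J(s),\qquad\text{where }h_J(s)=|J\cap[1,s]|-|J_\lambda\cap[1,s]|.
\]
It vanishes for $\mu=\emptyset$, in agreement with $p_\emptyset=1$. It remains to show that $\kappa$ transforms by $\Psi$ under a square move, that is,
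\begin{equation}\label{e:troppl}
\kappa(Kac)+\kappa(Kbd)=\min\big(\kappa(Kab)+\kappa(Kcd),\ \kappa(Kad)+\kappa(Kbc)\big).
\end{equation}
Put $h=h_{Kbd}$ and $N=\max h$, and let $\chi_1,\chi_2,\chi_3$ be the indicator functions of $[a,b)$, $[b,c)$, $[c,d)$. Then
\begin{gather*}
h_{Kac}=h+\chi_1+\chi_3,\qquad h_{Kad}=h+\chi_1,\qquad h_{Kbc}=h+\chi_3,\\
h_{Kab}=h+\chi_1+\chi_2+\chi_3,\qquad h_{Kcd}=h-\chi_2.
\end{gather*}
Suppose $h$ takes the value $N$ somewhere on $[a,b)\cup[c,d)$. Then the left side of \eqref{e:troppl} and the first entry of the minimum both equal $2N+1$, and the second entry is at least $2N+1$. Otherwise the left side and the second entry both equal $2N$, and the first entry is at least $2N$ because $h_{Kab}+h_{Kcd}\ge2h$. In both cases \eqref{e:troppl} holds.
\end{proof}

\end{document}
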